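\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\ms}{\mathsf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bv}{\mathbf v}
\newcommand{\ep}{\epsilon}
\newcommand{\af}{\mr{aff}}
\newcommand{\Cor}{\mr{Cor}}
\newcommand{\Hom}{\mr{Hom}}
\newcommand{\End}{\mr{End}}
\newcommand{\Ind}{\mr{Ind}}
\newcommand{\Aut}{\mr{Aut}}
\newcommand{\lo}{\otimes^{\mathbf L}}

\begin{document}

\begin{center}
\textbf{\LARGE A motivic comparison of affine Hecke algebras\\[1mm]
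and affine Weyl groups over arbitrary rings}\\[8mm]
Claude. Autonomous unpublished manuscript\\[10mm]
\end{center}

\begin{minipage}{13cm}
\textbf{Abstract.}
Let $\mc H$ be an affine Hecke algebra with possibly unequal parameters, and let $W$ be its extended affine Weyl group. For positive parameters Solleveld constructed an isomorphism between the Grothendieck groups of finite dimensional complex representations of $\mc H$ and of $W$. We lift this map to a complex of bimodules which is perfect on both sides and whose class in $K$-theory is invertible.

Over any commutative ring in which the order of the finite Weyl group is a unit, such a complex exists if and only if the parahoric subalgebras of $\mc H$ are separable. More generally, any two parameter functions with separable parahoric subalgebras are related in this way. That holds over every commutative ring, and equivariantly for automorphisms of the affine Dynkin diagram. In this range the Grothendieck group of finite dimensional representations over any field, and every additive invariant of $\mc H$, is therefore independent of the parameters.
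\end{minipage}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Fix a based root datum $\mc R = (X,R_0,Y,R_0^\vee,F_0)$ and a finite group $\Gamma$ of diagram automorphisms. Write $W_0$ for the Weyl group and $W = X \rtimes W_0$. Over any commutative ring $k$, a $\Gamma$-invariant parameter function $v = q^{1/2}$ with values in $k^\times$ determines an extended affine Hecke algebra $\mc H(\mc R,v) \rtimes \Gamma$. At $v=1$ this is $k[W \rtimes \Gamma]$, and one would like to know how much of the representation theory survives when $v$ varies.

Over $\C$ and with equal parameters, Kazhdan and Lusztig \cite{KaLu} classified the irreducible representations when $q$ is not a root of unity. Xi \cite{Xi} extended this to all $q$ that are not roots of the Poincar\'e polynomial of $W_0$. For positive, possibly unequal, parameters the main theorem of \cite{Sol} attaches to each irreducible $\pi$ a $W \rtimes \Gamma$-representation $\zeta^*(\pi)$, and says that these form a $\Q$-basis of the representation ring. Sending the standard module with Langlands quotient $\pi$ to $\zeta^*(\pi)$ defines a map
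\[
\zeta^\vee : G_\Z(\mc H(\mc R,v) \rtimes \Gamma) \to G_\Z(W \rtimes \Gamma)
\]
between the Grothendieck groups of finite dimensional representations, and the theorem states that $\zeta^\vee \otimes \Q$ is bijective.

Solleveld later proved that $\zeta^\vee$ itself is bijective \cite{SolK}. He also obtained a rational basis and computed the Hochschild homology for the parameters $q^\ep$ with $\ep \in \C \setminus i\R^\times$ \cite{SolHH}, and he matched the irreducible representations when $q \geq 1$, with a restriction in type $F_4$ \cite{SolSurvey}. Ciubotaru and He \cite{CiHe} approached general complex parameters through the cocenter. Recently He \cite{He} showed, over algebraically closed fields in which $|W_0| \neq 0$, that traces of representations separate the cocenter exactly when the parahoric subalgebras are semisimple. For Hecke algebras of reductive $p$-adic groups, the algebraic $K$-theory was described by Bartels and L\"uck \cite{BaLu}.

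These results treat particular invariants. We will compare the algebras themselves. Call two $k$-algebras $A$ and $B$, free as $k$-modules, \emph{motivically equivalent} if there are complexes of bimodules ${}_B M_A$ and ${}_A N_B$, perfect on each side, such that
\[
[N \lo_B M] = [A] \quad \text{and} \quad [M \lo_A N] = [B]
\]
in the Grothendieck groups of such complexes. Then $A$ and $B$ have the same additive noncommutative motive in the sense of \cite{Tab}.

Let $H(v)$ be the Hecke algebra of the affine Coxeter system $(W^\af,S^\af)$ of $\mc R$. We call $v$ \emph{separable} if the subalgebras attached to the finite standard parabolic subgroups of $W^\af$ are separable over $k$. Over an algebraically closed field this means that they are semisimple. Positive parameters are separable, and so are all equal parameters in Xi's range.

\begin{thmintro} \label{thm:A} \textup{(see Theorem \ref{thm:main})} \\
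Let $k$ be any commutative ring, let $\Omega'$ be any group acting on $(W^\af,S^\af)$ and let $\kappa$ be a 2-cocycle of $\Omega'$ with values in $k^\times$. If $v$ and $v'$ are separable and $\Omega'$-invariant, then $H(v) \rtimes k[\Omega',\kappa]$ and $H(v') \rtimes k[\Omega',\kappa]$ are motivically equivalent.

In particular, if $|W_0| \in k^\times$ and $v$ is separable, then $\mc H(\mc R,v) \rtimes \Gamma$ is motivically equivalent to $k[W \rtimes \Gamma]$.
\end{thmintro}

This equivalence refines the main theorem of \cite{Sol}:

\begin{thmintro} \textup{(see Theorem \ref{thm:zeta})} \\
For $k = \C$ and $v$ positive, the equivalence between $\mc H(\mc R,v) \rtimes \Gamma$ and $\C[W \rtimes \Gamma]$ can be chosen so that it induces $\zeta^\vee$.
\end{thmintro}

The range of parameters cannot be enlarged:

\begin{thmintro} \textup{(see Theorem \ref{thm:converse})} \\
Suppose that $|W_0 \rtimes \Gamma| \in k^\times$. Then $\mc H(\mc R,v) \rtimes \Gamma$ is motivically equivalent to $k[W \rtimes \Gamma]$ if and only if $v$ is separable.
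\end{thmintro}

Nor can one ask for a derived equivalence, as we will see in Section \ref{sec:sharp}. A motivic equivalence is nevertheless enough to transport many invariants at once.

\begin{corintro} \textup{(see Corollary \ref{cor:invariants})} \\
The two algebras of Theorem \ref{thm:A} have isomorphic additive invariants, for instance algebraic $K$-theory in all degrees, Hochschild homology and cyclic homology. If $k$ is any field, their Grothendieck groups of finite dimensional representations are isomorphic.
\end{corintro}

Let us describe the proof. We first work with generic parameters, which we may take to be positive real numbers. Using the harmonic analysis of \cite{Opd,DeOp,Sol}, we assemble all standard modules in one bimodule. This exhibits the Hecke algebra as a motivic direct summand of an algebra that does not involve the parameters. We show that on Grothendieck groups the complement does not involve them either, so that two independent generic parameter functions can be compared. A nilpotence lemma then spreads the comparison over the whole separable locus above $\mr{Spec}\,\Z$. The construction involves choices, and we do not claim that the equivalence is canonical.

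Several ideas are borrowed. Comparing Hecke algebras through a constant algebra goes back to Lusztig's asymptotic algebra \cite{LusCells}; see \cite{BDD} for its effect on cocenters. Imposing regularity only along positive induction data is the idea of Braverman and Kazhdan \cite{BrKa}. The use of the Euler--Poincar\'e pairing to follow discrete series as $v$ varies comes from \cite{OpSo,CiOp}. Our nilpotence lemma is modelled on Rost nilpotence for Chow motives, as in \cite{ViZa}, and on specialization of cycles \cite[\S 20.3]{Ful}.

\chapter{Preliminaries}

We define the algebras over an arbitrary base ring and collect the facts about positive parameters that we need. The notation is mostly that of \cite{Sol}.

\section{Affine Hecke algebras}
\label{sec:AHA}

Let $W^\af = \Z R_0 \rtimes W_0$, with Coxeter generators $S^\af$. A parameter function is a map $v : S^\af \to k^\times$ that takes equal values on conjugate reflections. The algebra $H = H(v)$ has a $k$-basis $\{N_w : w \in W^\af\}$, with
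\[
N_w N_{w'} = N_{ww'} \text{ if lengths add}, \qquad (N_s - v(s))(N_s + v(s)^{-1}) = 0 .
\]
If a group $\Omega'$ acts on $(W^\af,S^\af)$ and preserves $v$, then $H \rtimes k[\Omega',\kappa]$ is the tensor product of $H$ and the twisted group algebra, with $\omega N_w \omega^{-1} = N_{\omega(w)}$.

We have $W = W^\af \rtimes \Omega$, where $\Omega \cong X / \Z R_0$ consists of the elements of length zero. For $v$ invariant under $\Omega \rtimes \Gamma$ we put $\mc H = \mc H(\mc R,v) = H \rtimes \Omega$. The Bernstein elements $\theta_x$ span a subalgebra $k[X]$, over which $\mc H \rtimes \Gamma$ is free of finite rank. Its invariants under $W_0' = W_0 \rtimes \Gamma$ are central \cite[\S 3]{LusGr}. The weights of a complex representation are its $\C[X]$-weights, so they are points of $T = \Hom(X,\C^\times)$.

Let $f$ be a facet of the closed fundamental alcove in $\R R_0$. Its stabilizer $W_f \subset W^\af$ is a finite standard parabolic subgroup, and all of these arise in this way. The corresponding subalgebra $H_f \subset H$ is called parahoric. Let $\mr{or}_f$ be the orientation module of $f$. The next resolution is due to Opdam and Solleveld \cite{OpSo}.

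\begin{lem} \label{lem:resolution}
Every $H$-module $M$ has a resolution with terms
\[
\bigoplus\nolimits_{\dim f = j} H \otimes_{H_f} M \otimes \mr{or}_f ,
\]
which is functorial in $M$ and compatible with automorphisms of $(W^\af,S^\af,v)$. If $v$ is separable and $k$ has finite global dimension, then so has $H$.
\end{lem}
\emph{Proof.}
The differential is the cellular boundary of the alcove, combined with the projections $H \otimes_{H_f} M \to H \otimes_{H_{f'}} M$ for $f' \subset \overline f$. The element $N_w \otimes N_w^{-1} m$ of $H \otimes_{H_f} M$ depends only on $m$ and $w W_f$. This identifies $H \otimes_{H_f} M$ with $\bigoplus_{W^\af / W_f} M$, and the whole complex with the cellular chain complex of $\R R_0$ with constant coefficients $M$. Hence it resolves $M$. Finally, a separable $H_f$ has global dimension at most that of $k$, and $H$ is free over $H_f$. $\qquad \Box$
\\[2mm]

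Let $\bv$ be the generic parameter function, with one indeterminate for each $W \rtimes \Gamma$-conjugacy class in $S^\af$, and put $K = \Q(\bv)$. Two nodes of the diagram of $W_f$ that are joined by a multiple bond belong to roots of different lengths, so they carry different indeterminates. Thus $H_f$ is a tensor product of generic Hecke algebras of irreducible Weyl groups, and it is split semisimple over $K$ \cite[Theorem 9.3.5]{GePf}.

Let $\Delta \in \Z[\bv^{\pm 1}]$ be the product of the Schur elements of all the $H_f$. A finite free algebra is separable if and only if its geometric fibres are semisimple. So by \cite[Theorem 7.4.7]{GePf} the separable $W \rtimes \Gamma$-invariant parameter functions over $k$ correspond to the homomorphisms to $k$ from
\begin{equation} \label{eq:Lambda}
\Lambda = \Z[\bv^{\pm 1}, \Delta^{-1}] .
\end{equation}
The function $v = 1$ is separable if and only if $|W_0| \in k^\times$.

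\section{Parabolically induced representations}

For $P \subset F_0$ let $R_P = R_0 \cap \Q P$. The $\theta_x N_w$ with $w \in W(R_P)$ span a subalgebra $\mc H^P$, which is the affine Hecke algebra of $(X,R_P,Y,R_P^\vee,P)$. Thus $\mc H^P = H^P \rtimes \Omega^P$, where $H^P$ is the Hecke algebra of $\Z P \rtimes W(R_P)$ and $\Omega^P \cong X / \Z P$. Putting $\theta_x = 1$ for $x \perp P^\vee$ gives a quotient $\mc H_P$ of $\mc H^P$.

Over the fraction field of the center there are normalized intertwiners $\imath^0_w$, multiplicative in $w \in W_0'$. If $wP \subset F_0$, conjugation by $\imath^0_w$ is the isomorphism $\psi_w : \mc H^P \to \mc H^{wP}$ induced by $w$ \cite[Proposition 1.5.1]{Sol}. We write $W'_P = \{ w \in W_0' : wP = P \}$.

Now let $k = \C$ and let $v$ be positive. Let $\mf a^-$ be the cone spanned by $-F_0^\vee$ in $\mf a = Y \otimes \R$. A finite dimensional representation is tempered if $\log |t| \in \mf a^-$ for all its weights $t$. It is discrete series if it is irreducible and all these $\log|t|$ are interior points of $\mf a^-$.

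For $t \in T^P = \Hom(X / (X \cap \Q P), \C^\times)$, let $\phi_t$ be the automorphism $\theta_x N_w \mapsto t(x) \theta_x N_w$ of $\mc H^P$. An induction datum $\xi = (P,\delta,t)$ consists of $P$, a discrete series representation $\delta$ of $\mc H_P$ and $t \in T^P$. It is positive if $|t(\alpha)| \geq 1$ for all $\alpha \in F_0$. We put
\[
\pi^\Gamma(\xi) = \Ind_{\mc H^P}^{\mc H \rtimes \Gamma} (\delta \circ \phi_t) .
\]
We say that $w \in W_0'$ carries $\xi$ to $\xi' = (P',\delta',t')$ if $wP = P'$ and there is an isomorphism $I : \delta \circ \phi_t \to \delta' \circ \phi_{t'} \circ \psi_w$. In that case $h \otimes e \mapsto h \imath^0_{w^{-1}} \otimes I(e)$ defines an intertwining operator $\pi^\Gamma(w,\xi)$, as a rational function of $t$.

\begin{thm} \label{thm:known}
Let $v$ be positive.
\enuma{
\item For a semisimple root datum, the discrete series consists of the irreducible representations with square integrable character, and it is finite. If $r$ is a weight of such a representation, then the roots $\alpha$ with $r(\alpha)$ of the form $\pm v(s)^{\pm 1} v(s')^{\pm 1}$ span $\Q R_0$. The groups $\mr{Ext}^j$ between discrete series representations vanish for $j > 0$.
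\item The weights of $\pi^\Gamma(\xi)$ are the $w\tau$, with $\tau$ a weight of $\delta \circ \phi_t$ and $w \in W_0'$ such that $wP$ consists of positive roots. If $t$ is unitary, then $\pi^\Gamma(\xi)$ is tempered. Every $\xi$ is carried to a positive datum by some $w$.
\item For positive $\xi$, the restriction of $\pi^\Gamma(\xi)$ to $\mc H$ is a direct sum of standard modules. A standard module has a unique irreducible quotient, which determines it. There is a real function on $\mr{Irr}(\mc H)$ with finitely many values, the level, such that every constituent of the radical of a standard module has greater level than that quotient.
\item Let $\xi,\xi'$ be positive. The operators $\pi^\Gamma(w,\xi)$ with $w$ carrying $\xi$ to $\xi'$ are regular and invertible at $\xi$, and they span $\Hom_{\mc H \rtimes \Gamma}(\pi^\Gamma(\xi),\pi^\Gamma(\xi'))$. If there is no such $w$, then $\pi^\Gamma(\xi)$ and $\pi^\Gamma(\xi')$ have no common irreducible quotient. Every irreducible representation is a quotient of some $\pi^\Gamma(\xi)$ with $\xi$ positive.
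}
\end{thm}
\emph{Proof.}
(a) See \cite[Lemmas 2.22 and 3.31]{Opd}, the description of residual points in \cite[Section 7]{Opd}, and \cite[Theorem 3.8]{OpSo}. \\
(b) See \cite[Lemma 2.2.1 and Section 3.1]{Sol}. \\
(c) See \cite[Theorem 2.2.4, Proposition 3.1.4, Lemmas 2.2.6 and 3.4.3]{Sol}. The level is the norm of the real part of the central character of the tempered representation in the Langlands datum. \\
(d) This is \cite[Theorem 3.3.1 and Proposition 3.1.4]{Sol}, which rests on \cite{DeOp}. $\qquad \Box$

\chapter{Correspondences}

This chapter is independent of Hecke algebras. We introduce the category in which our equivalence lives, and we show that invertibility there can be tested on finite dimensional representations of the generic fibre. To keep track of diagram automorphisms, all algebras are graded by a finite group $\Sigma$.

\section{Bimodules that are perfect on both sides}
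\label{sec:Cor}

Let $A$ and $B$ be graded $k$-algebras, free over $k$. On bimodules $k$ always acts centrally. A $B$-$A$-bimodule $M = \bigoplus_{g \in \Sigma} M_g$ is graded if $B_f M_g A_h \subset M_{fgh}$.

Consider the objects of the derived category of graded $B$-$A$-bimodules that are perfect over $B$ and perfect over $A$. We denote their Grothendieck group by $\Cor_k(A,B)$. The derived tensor product makes $\Cor_k$ a category with identities $[A]$, and derived base change along any $k \to k'$ is a functor. For $\Sigma = 1$, isomorphism in $\Cor_k$ is motivic equivalence.

Let $L$ be a field over $k$ and $E$ a graded $L$-algebra. We write $G_\Z(A_L;E)$ for the Grothendieck group of finite dimensional graded $A_L$-$E$-bimodules. Each element of $\Cor_k(A,B)$ induces a map $G_\Z(A_L;E) \to G_\Z(B_L;E)$. Extension of $L$ commutes with these maps. It is also injective, because distinct simple objects have no common constituent after extension.

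Suppose that $\mc M$ is a family of such bimodules, finitely generated and projective over a commutative $k$-algebra $R$. If $M$ is perfect over $A$, then $M \lo_A \mc M$ is perfect over $R$. Traces on perfect complexes commute with base change. Hence:
\begin{equation} \label{eq:traces}
\text{for } \ms x \in \Cor_k(A,B), \text{ traces on } \ms x(\mc M_y) \text{ are regular in } y \in \mr{Spec}\, R .
\end{equation}

In the rest of this chapter $\Lambda$ may be any regular domain, finitely generated over $\Z$ or $\Q$, with fraction field $K \subset \C$. Let $k$ be $\Lambda$ or $K$. We call $A$ \emph{regular} if
\begin{itemize}
\item it comes with a finitely generated central $\Lambda$-subalgebra $Z_A \subset A_1$, such that $A$ is finite over $k Z_A$;
\item for every regular noetherian $k$-algebra $k'$ of finite Krull dimension, all finitely generated graded left or right $A \otimes_k k'$-modules have finite projective dimension.
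\end{itemize}
For regular $A$ and $B$, a complex is perfect on both sides if and only if its total homology is finitely generated on both sides. So $\Cor_k(A,B)$ is the Grothendieck group of the graded bimodules that are finitely generated on both sides. The same holds over every $k'$ as above.

We call a bimodule \emph{integral} if the image of $Z_B \otimes_\Lambda Z_A$ in its endomorphism ring is integral both over $Z_B$ and over $Z_A$. This property passes to subquotients and extensions. By transitivity of integrality it also passes to the bimodules $\mr{Tor}_j$ and $\Hom$ formed from two integral bimodules.

An element of $\Cor_K(A,B)$ is called integral if it is a combination of finitely generated integral bimodules. Suppose that $A$ and $B$ come from regular $\Lambda$-algebras. Then every integral element lifts to $\Cor_\Lambda$, because a finitely generated graded lattice in an integral bimodule is finitely generated on both sides.

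\section{A nilpotence lemma}

Let $A$ be regular. For $k = \Lambda$, let $\mc F$ be the category of graded $A$-bimodules that are finitely generated on both sides. For $k = K$, require in addition that they are integral. For a prime $\mf p$ of $Z_A$, let $\mc F_{\mf p}$ consist of the $M \in \mc F$ with $M \mf p = 0$, and put
\[
L(\mf p) = \mr{Frac}(Z_A / \mf p), \qquad E(\mf p) = A \otimes_{Z_A} L(\mf p) .
\]
Localization on the right at $\mf p$ turns an object of $\mc F_{\mf p}$ into a finite dimensional graded $A_{L(\mf p)}$-$E(\mf p)$-bimodule.

\begin{lem} \label{lem:devissage}
The objects of the various $\mc F_{\mf p}$ span $K_0(\mc F)$. If a combination of objects of $\mc F_{\mf p}$ vanishes in $G_\Z(A_{L(\mf p)};E(\mf p))$, then in $K_0(\mc F)$ it is a combination of objects of the $\mc F_{\mf p'}$ with $\mf p' \supsetneq \mf p$.
\end{lem}
\emph{Proof.}
The right annihilator of $M$ in $Z_A$ contains a product $\mf p_1 \cdots \mf p_m$ of primes that contain it. The $M \mf p_1 \cdots \mf p_i$ filter $M$ with quotients in the $\mc F_{\mf p_i}$, which proves the first claim.

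Let $\mc T \subset \mc F_{\mf p}$ consist of the objects with zero localization. Localization embeds $\mc F_{\mf p} / \mc T$ as a full subcategory, closed under subquotients, in a category of finite length. Hence it is injective on $K_0(\mc F_{\mf p} / \mc T)$, which is the cokernel of $K_0(\mc T) \to K_0(\mc F_{\mf p})$. It remains to apply the above filtration to the objects of $\mc T$. $\qquad \Box$

\begin{lem} \label{lem:nilpotent}
Let $A$ be a regular $\Lambda$-algebra. If $\ms y \in \Cor_\Lambda(A,A)$ acts as zero on $G_\Z(A_\C;E)$ for every graded $\C$-algebra $E$, then $\ms y$ is nilpotent.
\end{lem}
\emph{Proof.}
Let $d = \dim Z_A$. Say that $\ms y$ vanishes at $\mf p$ if it acts as zero on $G_\Z(A_{L(\mf p)};E(\mf p))$. Composition with $\ms y$ preserves the span of $\mc F_{\mf p}$ and commutes with localization. So if $\ms y$ vanishes at $\mf p$, then by Lemma \ref{lem:devissage} it maps $\mc F_{\mf p}$ into the span of the $\mc F_{\mf p'}$ with $\mf p' \supsetneq \mf p$.

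If $\mf p \cap \Lambda = 0$, then $L(\mf p)$ embeds in $\C$ over $K$, so $\ms y$ vanishes at $\mf p$. It follows that $\ms y' = \ms y^{d+1} \circ [A]$ is a combination of bimodules that are killed by nonzero elements of $\Lambda$.

Suppose that $\mf q = \mf p \cap \Lambda \neq 0$. The order function of the regular local ring $\Lambda_{\mf q}$ defines a discrete valuation ring $\mc O \subset K$ that dominates $\Lambda_{\mf q}$. Let $F$ be its residue field. Over $\mc O$, the class $\ms y'$ is a combination of torsion bimodules, hence of bimodules $M$ that are killed by a uniformizer. For these $[M \lo_{\mc O} F] = [M] - [M] = 0$. Thus $\ms y'$ becomes zero over $F$. Passing to a common extension of $F$ and $L(\mf p)$ over $\Lambda / \mf q$, we see that $\ms y'$ vanishes at $\mf p$.

So $\ms y'$ vanishes at all primes of $Z_A$, and $(\ms y')^{d+1} = 0$. $\qquad \Box$

\chapter{Standard modules in families}
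\label{chap:families}

We construct a bimodule whose fibres are the standard modules, and we use it to realize the generic Hecke algebra as a direct summand of a constant algebra.

In this chapter $\mc R$ is semisimple, so that $\Sigma = \Omega \rtimes \Gamma$ is finite, and $\Lambda$ is the ring \eqref{eq:Lambda}. The algebra
\[
A = \mc H(\mc R,\bv) \rtimes \Gamma = H \rtimes \Sigma, \qquad Z_A = \Lambda[\Z R_0]^{W_0'} ,
\]
is graded with $A_1 = H$. Its graded modules are induced from $H$, so it is regular by Lemma \ref{lem:resolution}. For now we take $A$ over $K$. We embed $K$ in $\C$ by giving the indeterminates algebraically independent positive values $v$. Then Theorem \ref{thm:known} applies to $A_\C$.

\section{Gluing induced representations}

Let $P \subset F_0$. By Theorem \ref{thm:known}.a there is an $n > 0$ such that every weight $r$ of a discrete series representation of $H^P_\C$ satisfies
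\begin{equation} \label{eq:monomial}
r(nx) = \mu(x) \qquad x \in \Z P ,
\end{equation}
for some homomorphism $\mu$ from $\Z P$ to the Laurent monomials in $\bv$. Both $n$ and a finite set containing these $\mu$ can be chosen independently of $v$.

By \eqref{eq:monomial} the group $\Aut(\C/K)$ does not change $|r|$, so it permutes the discrete series of $H^P_\C$. The common kernel of these representations is therefore defined over $K$. Let $D^P$ be the corresponding quotient of $H^P$, a finite dimensional semisimple $K$-algebra. The group $\Omega^P \rtimes W'_P$ permutes the standard basis of $H^P$, so it preserves square integrability and acts on $D^P$. We define
\[
\mc D^P = D^P \rtimes \Omega^P, \qquad B^P = \mc D^P \rtimes W'_P ,
\]
graded via $\Omega^P \rtimes W'_P \subset W \rtimes \Gamma \to \Sigma$. Notice that $\mc D^P$ is a graded quotient of $\mc H^P$.

The lattice $Q_P = \Z R_0 \cap (P^\vee)^\perp$ has finite index in $\Omega^P$, acts trivially on $D^P$ and has degree 1. Thus $B^P$ is regular, with $Z_{B^P} = \Lambda[Q_P]^{W'_P}$.

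The fibre $\mc D_z$ of $\mc D^P$ at a point $z$ of $U_P = \Hom(Q_P,\C^\times)$ is a crossed product of $D^P_\C$ with a finite group, so it is semisimple. Every irreducible $\mc H^P_\C$-module is a twist by some $\phi_t$ of an irreducible $\mc H_P$-module \cite[Lemma 2.2.3]{Sol}, and its restriction to $H^P$ is semisimple by Clifford theory. Hence the irreducible $\mc D_z$-modules are precisely the $\delta \circ \phi_t$ with $t|_{Q_P} = z$. We call $z$ positive if these induction data are positive. That depends only on $|z|$.

Consider the graded $A$-$\mc D^P$-bimodules
\[
\mc V_P = A \otimes_{\mc H^P} \mc D^P, \qquad \widetilde{\mc V}_P = \mc V_P \otimes_{K[Q_P]} \mr{Frac}\, K[Q_P] .
\]
The first is free of finite rank over $K[Q_P]$. For $w \in W_0'$ with $wP \subset F_0$ we define
\[
I_w : \widetilde{\mc V}_P \to \widetilde{\mc V}_{wP}, \qquad h \otimes d \mapsto h \imath^0_{w^{-1}} \otimes \psi_w(d) .
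\]
Let us locate the poles. The denominator of $\imath^0_{w^{-1}}$ is a product of numerators of $c$-functions, over a $W(R_{wP})$-stable set of roots outside $R_{wP}$. It is central in $\mc H^{wP}$. It is invertible above $z$, unless a weight $\tau$ of $\mc D_z$ takes one of finitely many values in $K^\times$ on a root $\alpha \notin R_P$. Some multiple of $\alpha$ lies in $\Z P \oplus Q_P$ and has nonzero second component. With \eqref{eq:monomial} we conclude that $I_w$ is well-defined, and that it and its inverse are regular off finitely many hypersurfaces
\begin{equation} \label{eq:hypersurface}
\{ z \in U_P : z(x) = a \} \qquad x \in Q_P \setminus \{0\},\ a \in K^\times .
\end{equation}
We have $I_{w'} I_w = I_{w'w}$. Letting $w \in W'_P$ act on the right by $I_{w^{-1}}$ makes $\widetilde{\mc V}_P$ a graded $A$-$B^P$-bimodule. The lattice $\mc V_P$ need not be stable under this action, so we modify it.

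\begin{prop} \label{prop:gluing}
There are graded $A$-$B^P$-subbimodules $\mc V_P^+ \subset \widetilde{\mc V}_P$ such that:
\enuma{
\item $I_w(\mc V_P^+) = \mc V_{wP}^+$ whenever $wP \subset F_0$;
\item over $\C$, $\mc V_P^+$ and $\mc V_P$ have the same localization at each positive $z$;
\item $\mc V_P^+$ is integral, and it is finitely generated and projective over $B^P$.
}
\end{prop}
\emph{Proof.}
First we work over $\C$. The twists $\phi_t$ trivialize the pullback of $\mc D^P$ along the \'etale cover $T^P \to U_P$. So $\mc V_P$ pulls back to a direct sum of families $\pi^\Gamma(\xi)$, and $I_w$ pulls back to a direct sum of operators $\pi^\Gamma(w,\xi)$. By Theorem \ref{thm:known}.d, if $z$ and $wz$ are both positive, then $I_w$ identifies the localization of $\mc V_P$ at $z$ with that of $\mc V_{wP}$ at $wz$.

For $wP \subset F_0$ put $\mc V^w = I_w^{-1}(\mc V_{wP})$ and $U^w = \{ z \in U_P : wz \text{ is positive} \}$. The $U^w$ are closed in the analytic topology, and they cover $U_P$ by Theorem \ref{thm:known}.b. For $z \in U^w$, let $\mc L_z$ be the localization of $\mc V^w$ at $z$. We just saw that it does not depend on $w$.

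Every $z'$ near $z$ lies in some $U^{w'}$ that contains $z$. The lattices $\mc V^w$ and $\mc V^{w'}$ agree at $z$, hence near $z$. Thus $\mc L_{z'}$ is the localization of $\mc V^w$ for all $z'$ in an analytic neighborhood of $z$.

Let $\mc Y \subset U_P$ be a prime divisor. The localization of $\mc L_z$ at the generic point of $\mc Y$ is locally constant in $z \in \mc Y$. Since $\mc Y$ is connected it is constant, say $\mc L_{\mc Y}$. It equals the localization of $\mc V_P$, unless $\mc Y$ is a component of one of the hypersurfaces \eqref{eq:hypersurface}. By \cite[VII.4.3, Theorem 3]{Bou}
\[
\mc V_P^+ = \bigcap\nolimits_{\mc Y} \mc L_{\mc Y}
\]
is a reflexive lattice with localizations $\mc L_{\mc Y}$. Its localization at $z$ is $\bigcap_{\mc Y \ni z} \mc L_{\mc Y}$, which equals $\mc L_z$ because $\mc L_z$ is free. This proves (a) and (b), and shows that $\mc V_P^+$ is projective over $\C[Q_P]$. It is a graded $A$-$\mc D^P$-bimodule since every $\mc V^w$ is, and it is $W'_P$-stable by (a).

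Next we descend to $K$. Let $\sigma \in \Aut(\C/K)$ and let $\mc Y$ be a component of \eqref{eq:hypersurface}. Then $\sigma \mc Y$ is a component of the same hypersurface, and $\log|\mc Y| = \log|\sigma \mc Y|$ is the hyperplane $x = \log|a|$. So $\mc Y$ and $\sigma \mc Y$ meet the same sets $U^w$. As the $\mc V^w$ are defined over $K$, we get $\sigma \mc L_{\mc Y} = \mc L_{\sigma \mc Y}$. For all other divisors this equality is clear. Hence $\mc V_P^+$ is defined over $K$.

Since $D^P$ is separable and $Q_P$ has finite index in $\Omega^P \rtimes W'_P$, a $B^P$-module that is projective over $K[Q_P]$ is projective.

It remains to check integrality, which may be done on $\mc V_P$. There $Z_A$ and $Z_{B^P}$ both act through the image of $\Lambda[X]$ in $\mc D^P$. That image is integral over $Z_A$. By \eqref{eq:monomial} the $\theta_x \in D^P$ with $x \in \Z P$ are integral over $\Lambda$. As $\Z P \oplus Q_P$ has finite index in $X$, the image of $\Lambda[X]$ is also integral over $Z_{B^P}$. $\qquad \Box$

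\section{The Langlands classification with coefficients}

Let $P$ run through representatives for the $W_0'$-association classes of subsets of $F_0$, and put $B = \prod_P B^P$ and $\mc V = \bigoplus_P \mc V_P^+$. Fix a field $L$ with $K \subset L \subset \C$. For a finite dimensional $B_L$-module $b$ we write $\mc V(b) = \mc V \otimes_B b$, and we let $\Phi(b)$ be the largest semisimple quotient of this $A_L$-module. The level of an $A_L$-module is the least level of an $\mc H$-constituent of its complexification.

In characteristic zero the radical of a finite dimensional $\Sigma$-graded algebra is graded \cite[Theorem 4.4]{CoMo}. Hence $\Phi$ takes graded bimodules to graded bimodules, and a simple graded bimodule is semisimple on each side.

\begin{thm} \label{thm:Langlands}
Let $E$ be a graded $L$-algebra. Let $b$ run through the simple finite dimensional graded $B_L$-$E$-bimodules with $\mc V(b) \neq 0$.
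\enuma{
\item $\Phi$ is a bijection from these to the simple finite dimensional graded $A_L$-$E$-bimodules, and $b$ is a subquotient of $\Hom_A(\mc V,\Phi(b))$.
\item All constituents of the kernel of $\mc V(b) \to \Phi(b)$ have greater level than $\Phi(b)$. In particular the $[\mc V(b)]$ form a basis of $G_\Z(A_L;E)$.
}
\end{thm}
\emph{Proof.}
We start with ungraded left modules over $\C$. For $z \in U_P$, let $W'_z$ be its stabilizer in $W'_P$, and let $B_z$ be the semisimple algebra $\mc D_z \rtimes W'_z$. A simple $B^P$-module $b$ with $Q_P$-weight $z$ is induced from a simple $B_z$-module $m$. Then $\mc V(b) = \mc V_z \otimes_{B_z} m$, where $\mc V_z$ is the fibre of $\mc V_P^+$ at $z$.

By Proposition \ref{prop:gluing}.a we may transport $(P,z)$ by an element of $W_0'$, and thus assume that $z$ is positive. Let $V_i$ be the irreducible $\mc D_z$-modules and $\xi_i$ corresponding induction data. By Proposition \ref{prop:gluing}.b
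\[
\mc V_z = A \otimes_{\mc H^P} \mc D_z = \bigoplus\nolimits_i \pi^\Gamma(\xi_i) \otimes V_i^* .
\]
If $w$ carries $\xi_i$ to $\xi_j$, then $w \in W'_z$, and the right action of $w^{-1} \mc D_z$ realizes all of $\pi^\Gamma(w,\xi_i) \otimes \Hom_\C(V_i^*,V_j^*)$. So by Theorem \ref{thm:known}.d the map $B_z^{op} \to \End_A(\mc V_z)$ is surjective.

Let $\overline{\mc V}_z$ be the largest semisimple quotient of $\mc V_z$, which is the same over $A$ as over $\mc H$. By Theorem \ref{thm:known}.c the map $\End_{\mc H}(\mc V_z) \to \End_{\mc H}(\overline{\mc V}_z)$ is surjective. Taking $\Gamma$-invariants, we find that $B_z^{op}$ surjects onto $\End_A(\overline{\mc V}_z)$. Therefore the nonzero modules $\Phi(b) = \overline{\mc V}_z \otimes_{B_z} m$ are simple, pairwise inequivalent, and exhaust the irreducible quotients of $\mc V_z$.

By Theorem \ref{thm:known}.d, pairs $(P,z)$ that are not associate yield disjoint sets of simple modules, and every simple $A_\C$-module arises. In particular $\Phi$ is full on semisimple $B_\C$-modules. Since $\Phi$ and $\Hom$ commute with field extensions, it is also full on semisimple $B_L$-modules.

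Now let $b$ and $b'$ be simple graded $B_L$-$E$-bimodules. Replacing $E$ by its image, we may assume that it is finite dimensional and semisimple, hence separable. Then the surjection of $E$-bimodules
\[
\Hom_{B_L}(b,b') \to \Hom_{A_L}(\Phi(b),\Phi(b'))
\]
is also surjective on $E$-linear maps. The degree-preserving part of a bimodule map is again a bimodule map, and taking it commutes with $\Phi$. So $\Phi$ is surjective on morphisms of graded bimodules. Applying the same operation to projections, we see that $\Phi(b)$ is semisimple as a graded bimodule. Its endomorphism ring is a quotient of a division ring, so $\Phi(b)$ is simple or zero. Moreover $\Phi(b) \cong \Phi(b') \neq 0$ forces $b \cong b'$.

Let $S$ be a simple graded $A_L$-$E$-bimodule. Then $\tilde b = \Hom_A(\mc V,S)$ is a finite dimensional graded $B_L$-$E$-bimodule. It is nonzero, as one sees after extending scalars to $\C$. The counit $\mc V(\tilde b) \to S$ is surjective and the functor $\mc V$ is exact. So $S$ is a quotient of $\mc V(b)$ for some simple subquotient $b$ of $\tilde b$, and $S \cong \Phi(b)$. This proves (a).

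By the first part and the Krull--Schmidt theorem, $\mc V(b)_\C$ is a direct sum of standard $\mc H$-modules. So (b) follows from Theorem \ref{thm:known}.c. $\qquad \Box$

\begin{cor} \label{cor:section}
The class $[\mc V] \in \Cor_K(B,A)$ has an integral right inverse.
\end{cor}
\emph{Proof.}
We show that every $M$ in the category $\mc F$ of Lemma \ref{lem:devissage} satisfies $[M] = [\mc V] \circ \ms y$ for an integral $\ms y$. The case $M = A$ is the assertion. We may assume that $M \in \mc F_{\mf p}$ with $\mf p \cap \Lambda = 0$, and that the claim is known for all larger primes.

Embed $L = L(\mf p)$ in $\C$ over $K$, and let $E = E(\mf p)$. The localization $M_L$ is integral. If a simple bimodule $\Phi(b)$ is integral, then so is $b$ by Theorem \ref{thm:Langlands}.a, and hence so are all constituents of $\mc V(b)$. By descending induction on the level, $[M_L] = \sum_i \pm [\mc V(b_i)]$ with integral $b_i$.

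Choose finitely generated graded $B$-$A$-subbimodules $N_i \subset b_i$ that span $b_i$ over $L$. They are integral and killed on the right by $\mf p$. By Lemma \ref{lem:devissage} the induction hypothesis applies to $[M] - \sum_i \pm [\mc V \otimes_B N_i]$. $\qquad \Box$

\section{Passage to a constant algebra}

The algebra $B$ is built from discrete series representations, so it still depends on $\bv$. We remove this dependence by restricting them to parahoric subalgebras. Let $f$ run through the facets of the fundamental alcove of $R_P$, let $H^P_f \subset H^P$ be the parahoric subalgebras, and put
\[
C^P = \Big( \prod\nolimits_f H^P_f \Big) \rtimes (\Omega^P \rtimes W'_P), \qquad C = \prod\nolimits_P C^P .
\]
We grade $C$ like $B$ and take $Z_C = Z_B$. Let $C_0$ be the $\Q$-algebra defined in the same way at $v = 1$.

\begin{lem} \label{lem:constant}
There is a graded isomorphism $C \cong C_0 \otimes_\Q K$ which is the identity on the groups $\Omega^P \rtimes W'_P$.
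\end{lem}
\emph{Proof.}
Each $H^P_f$ is the tensor product of the Hecke algebras of the connected components $J$ of its diagram. So it suffices to find, for one $J$ in each $\Omega^P \rtimes W'_P$-orbit, an isomorphism with the group algebra over $K$ that commutes with the stabilizer of $J$.

If $J$ is simply laced, it has one parameter and we take Lusztig's isomorphism \cite{LusBC}. That is constructed canonically from the Kazhdan--Lusztig basis, so it commutes with diagram automorphisms. Otherwise the stabilizer fixes $J$ pointwise, because it preserves root lengths. Both algebras are split over $K$, as in Section \ref{sec:AHA}, so Tits' deformation theorem provides an isomorphism. $\qquad \Box$
\\[2mm]

There are exact functors between modules over $C^P$ and over $B^P$, namely
\[
\rho(c) = \bigoplus\nolimits_f D^P \otimes_{H^P_f} 1_f c, \qquad
\iota_j(b) = \bigoplus\nolimits_{\dim f = j} b \otimes \mr{or}_f .
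\]
Here $1_f$ is the unit of the factor $H^P_f$, and $\Omega^P \rtimes W'_P$ acts diagonally, permuting the summands. These functors are given by the graded bimodules $\rho(C)$ and $\iota_j(B)$. On those $Z_B$ acts centrally, so they are integral. We put
\[
\ms p = [\mc V \otimes_B \rho(C)] \in \Cor_K(C,A) .
\]

\begin{prop} \label{prop:summand}
\enuma{
\item There is an integral $\ms s \in \Cor_K(A,C)$ with $\ms p \ms s = 1$.
\item Let $E = E_0 \otimes_{\overline \Q} \C$, for a finite dimensional graded $\overline \Q$-algebra $E_0$. The kernel of $\ms p$ on $G_\Z(C_0 \otimes \C;E)$ is stable under $\Aut(\C / \overline \Q)$.
}
\end{prop}
\emph{Proof.}
(a) Apply $D^P \otimes_{H^P} -$ to the projective resolution of the $H^P$-module $B^P$ from Lemma \ref{lem:resolution}. This gives a complex of graded $B^P$-bimodules with terms $\rho \iota_j(B^P)$ and homology $\mr{Tor}_j^{H^P}(D^P,B^P)$. By Theorem \ref{thm:known}.a the homology vanishes for $j > 0$, while for $j = 0$ it is $B^P$. So $\sum_j (-1)^j [\iota_j(B)]$ is a right inverse of $[\rho(C)]$. Combine this with Corollary \ref{cor:section}.

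(b) By Theorem \ref{thm:Langlands}.b, $\ms p(c) = 0$ if and only if $\mc V$ kills every simple object that occurs in $\rho(c)$. Since $\rho$ preserves the orbits of $Q_P$-weights, it suffices to treat a $c \in \ker \ms p$ that belongs to one $P$ and one orbit $W'_P z$. Then $c = \Ind(m)$, where $m$ is a combination of simple graded bimodules with weight $z$ for the subalgebra in which $W'_P$ is replaced by $W'_z$.

Let $T_z$ be the identity component of $(T^P)^{W'_z}$. Its elements are characters of $\Omega^P \rtimes W'_z$, by which we can twist modules. The torus $T_z$ maps onto the identity component of $U_P^{W'_z}$, and every component of that group contains a point of finite order. So there is a $t_0 \in T_z$ such that $z t_0^{-1}|_{Q_P}$ has finite order.

The constituents of $m \otimes t_0^{-1}$ are then simple over finite dimensional algebras defined over $\overline \Q$, so they are themselves defined over $\overline \Q$. For $\sigma \in \Aut(\C / \overline \Q)$ it follows that
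\[
\sigma(c) = \Ind(m \otimes t), \qquad t = \sigma(t_0) t_0^{-1} \in T_z .
\]
Let $m_i$ be the distinct simple objects that occur in $\rho(m)$. The $\Ind(m_i)$ are distinct and simple, and they occur in $\rho(c)$. Hence $\mc V(\Ind(m_i)) = 0$. Because $\mc V$ is finitely generated and projective over $B$, the dimension of $\mc V(\Ind(m_i \otimes t'))$ is constant in $t' \in T_z$. So it is zero at $t' = t$. As $\rho$ commutes with induction and twists, $\ms p(\sigma(c)) = 0$. $\qquad \Box$

\chapter{Independence of the parameters}

We compare two generic parameter functions and specialize the result. Then we relate it to the map $\zeta^\vee$, and we show that separability is necessary.

\section{The motivic equivalence}

We keep the setting of Chapter \ref{chap:families}. Let $\Lambda_2 = \Lambda \otimes_\Z \Lambda$, with generic parameter functions $\bv$ and $\bv'$, and let $K_2$ be its fraction field. The ring $\Lambda_2$ is a regular domain, finitely generated over $\Z$.

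\begin{thm} \label{thm:generic}
The graded algebras $A(\bv)$ and $A(\bv')$ are isomorphic in $\Cor_{\Lambda_2}$.
\end{thm}
\emph{Proof.}
The two embeddings $K \to K_2$ give classes $\ms p,\ms s$ for $A(\bv)$ and $\ms p',\ms s'$ for $A(\bv')$. By Lemma \ref{lem:constant} they involve the same algebra $C_0 \otimes K_2$. The classes $\ms p' \ms s$ and $\ms p \ms s'$ are integral, so they lift to classes $\ms x$ and $\ms x'$ over $\Lambda_2$.

Embed $K_2$ in $\C$ so that $\bv \mapsto v$, and let $v'$ be the image of $\bv'$. There is a $\sigma \in \Aut(\C / \overline \Q)$ with $\sigma(v) = v'$.

We claim that $\ms p$ and $\ms p'$ have the same kernel on $G_\Z(C_0 \otimes \C;E)$, for every graded $\C$-algebra $E$. An element of this group involves finitely many simple objects, so we may assume that $E$ is finite dimensional and semisimple. By the graded Wedderburn theorem \cite[\S 2.10]{NaOy}, $E$ is a product of graded matrix algebras over twisted group algebras of subgroups of $\Sigma$. The cocycles can be taken with values in roots of unity, so $E$ is defined over $\overline \Q$. Now $\ker \ms p' = \sigma(\ker \ms p)$, and the claim follows from Proposition \ref{prop:summand}.b.

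For every $c \in G_\Z(C_0 \otimes \C;E)$ we have $\ms s \ms p(c) - c \in \ker \ms p = \ker \ms p'$. By this and by symmetry
\begin{equation} \label{eq:xp}
\ms x \ms p(c) = \ms p'(c) \quad \text{and} \quad \ms x' \ms p'(c) = \ms p(c) .
\end{equation}
As $\ms p$ and $\ms p'$ are surjective, $\ms x' \ms x - 1$ and $\ms x \ms x' - 1$ satisfy the hypothesis of Lemma \ref{lem:nilpotent}. So $\ms x' \ms x$ and $\ms x \ms x'$ are invertible, and then so is $\ms x$. $\qquad \Box$
\\[2mm]

From here on $\mc R$ is arbitrary.

\begin{thm} \label{thm:main}
Let $k$ be a commutative ring, $\Omega'$ a group acting on $(W^\af,S^\af)$, and $\kappa$ a 2-cocycle of $\Omega'$ with values in $k^\times$. For separable $\Omega'$-invariant parameter functions $v$ and $v'$, the algebras $H(v) \rtimes k[\Omega',\kappa]$ and $H(v') \rtimes k[\Omega',\kappa]$ are motivically equivalent.
\end{thm}
\emph{Proof.}
Let $\Sigma$ be the group of all automorphisms of $(W^\af,S^\af)$ that preserve $v$ and $v'$. We check that $\Sigma = \Omega \rtimes \Gamma$ for a suitable semisimple root datum.

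On a connected component of the diagram, all automorphisms preserve the labels $(v,v')$, with one exception. In type $\widetilde C_n$ ($n \geq 1$) with different labels on the end nodes, only the identity does. Take the root lattice on the exceptional components and the weight lattice on the others. Choose the special vertices in the same way on isomorphic labelled components. Let $\Gamma$ consist of the automorphisms of the resulting finite Dynkin diagram that preserve $v$ and $v'$. Then indeed $\Sigma = \Omega \rtimes \Gamma$.

The pair $(v,v')$ defines a homomorphism $\Lambda_2 \to k$. Base change of Theorem \ref{thm:generic} gives an isomorphism of graded algebras $H(v) \rtimes \Sigma \cong H(v') \rtimes \Sigma$ in $\Cor_k$.

For a complex $M$ of graded bimodules over these algebras, $M_1$ is a complex of $H(v')$-$H(v)$-bimodules on which $\Sigma$ acts by conjugation. If $M$ is perfect on both sides, then so is $M_1$. Via $\Omega' \to \Sigma$ we can form $M_1 \otimes_k k[\Omega',\kappa]$, a complex of bimodules over the algebras in the statement. On each side it is induced from $M_1$, so it is perfect on both sides. This construction is exact, and it respects identities and derived tensor products. Therefore it takes the above isomorphism to a motivic equivalence. $\qquad \Box$

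\begin{cor} \label{cor:invariants}
Every additive invariant of $k$-linear dg categories takes isomorphic values on the two algebras of Theorem \ref{thm:main}. If $k$ is a field, their Grothendieck groups of finite dimensional modules are isomorphic.
\end{cor}
\emph{Proof.}
By \cite{Tab}, additive invariants are functorial for Grothendieck classes of bimodules that are perfect over the target. A bimodule that is perfect over the source preserves complexes with finite dimensional total homology. $\qquad \Box$

\section{Positive parameters}

Let $k = \C$ and let $u$ be a positive parameter function for $\mc H \rtimes \Gamma$. We recall some facts from \cite[Corollary 4.2.2]{Sol}. For $\ep \in [0,1]$ there are scaling functors $\tilde \sigma_\ep$, from finite dimensional modules with parameter $u$ to those with parameter $u^\ep$. Here $\tilde \sigma_1$ is the identity, and the traces of the standard basis elements on $\tilde \sigma_\ep(\pi)$ are analytic in $\ep$. The functor $\tilde \sigma_\ep$ changes the central character $W_0' t$ into $W_0' t |t|^{\ep - 1}$. For $\ep > 0$ it is an equivalence between the modules with these central characters.

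Every standard $\mc H \rtimes \Gamma$-module has the form $\Ind(\pi \circ \phi_t)$. Here $\pi$ is an irreducible tempered representation of $\mc H^P \rtimes \Gamma'$ for a subgroup $\Gamma' \subset \Gamma$ that stabilizes $P$, and $t$ lies in the identity component of $(T^P)^{\Gamma'}$. By \cite[Corollary 2.3.2 and Lemma 4.2.3]{Sol}, $\zeta^\vee$ is determined by its values on these modules:
\begin{equation} \label{eq:zeta}
\zeta^\vee(\Ind(\pi \circ \phi_t)) = \Ind(\tilde \sigma_0(\pi) \circ \phi_t) .
\end{equation}
On the span of the tempered representations $\zeta^\vee = \tilde \sigma_0$, and this map is injective \cite[Theorem 2.3.1]{Sol}.

\begin{lem} \label{lem:scaling}
Let $y_\ep \in G_\Z(\mc H(\mc R,u^\ep) \rtimes \Gamma)$ have traces that are analytic in $\ep \in [0,1]$. Suppose that there is a finite set $F \subset T$ such that every central character occurring in $y_\ep$ is $W_0' t |t|^{\ep - 1}$ for some $t \in F$. Then $y_0 = \tilde \sigma_0(y_1)$.
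\end{lem}
\emph{Proof.}
For $\ep > 0$ the element $\tilde \sigma_\ep^{-1}(y_\ep)$ lies in a fixed finitely generated group. So one value $y$ is attained for uncountably many $\ep$. By analyticity $y_\ep$ and $\tilde \sigma_\ep(y)$ have the same traces for all $\ep$, so they are equal. Now take $\ep = 1$ and $\ep = 0$. $\qquad \Box$

\begin{thm} \label{thm:zeta}
There is a motivic equivalence from $\mc H(\mc R,u) \rtimes \Gamma$ to $\C[W \rtimes \Gamma]$ that induces $\zeta^\vee$.
\end{thm}
\emph{Proof.}
Let $Z(W) = X \cap (F_0^\vee)^\perp$. We apply Chapter \ref{chap:families} to the semisimple root datum with lattice $X / Z(W)$ and to the image of $\Gamma$. The generic value $v$ will be chosen close to $u$. Let $E = \C[\Omega \rtimes \Gamma]$, graded by its quotient group $\Sigma$. For any separable complex parameter $a$, the functor $M \mapsto M_1$ identifies $G_\Z(A(a);E)$ with $G_\Z(\mc H(\mc R,a) \rtimes \Gamma)$. This is compatible with the construction in the proof of Theorem \ref{thm:main}.

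Lift $\ms p$ and $\ms s$ to $\Lambda \otimes \Q$ by choosing lattices, and denote specializations by subscripts. By Lemma \ref{lem:nilpotent} $\ms p \ms s$ is invertible, so every $\ms p_a$ is surjective on Grothendieck groups. Conjugating \eqref{eq:xp} by $\Aut(\C)$, we see that it holds at all algebraically independent pairs of parameters. By \eqref{eq:traces} it then holds at all pairs. So the specialization $\ms z$ of $\ms x$ at $(u,1)$ satisfies
\begin{equation} \label{eq:zp}
\ms z \ms p_u(c) = \ms p_1(c) \qquad c \in G_\Z(C_0 \otimes \C;E) .
\end{equation}

Call a simple object $c$ for $C^P$ unitary if its $Q_P$-weights and its $Z(W)$-weights are unitary. We determine the weights of $\ms p_a(c)$. As an $A$-$K[Q_P]$-bimodule, $\mc V_P^+ \otimes_{B^P} \rho(C^P)$ is a direct sum of lattices in $\widetilde{\mc V}_P$. By Theorem \ref{thm:known}.b and \eqref{eq:monomial}, its $\Z R_0$-weights above $z \in U_P$ have the form $w \tau$, where
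\begin{equation} \label{eq:support}
\tau|_{Q_P} = z \quad \text{and} \quad \tau(nx) = \mu(x) \text{ for } x \in \Z P ,
\end{equation}
for certain pairs $(w,\mu)$. The support of a lattice is the closure of its generic support. Hence the weights of $\ms p_a(c)$ satisfy the same equations, with $\mu$ evaluated at $a$ and with $z$ a weight of $c$. On $Z(W)$ they are inverse to the weights of $c$.

For $a$ positive and $z$ unitary, \eqref{eq:support} determines $\log|w\tau| = \lambda_{w,\mu}(a)$ as a linear function of $\log a$. By Theorem \ref{thm:known}.b, $\lambda_{w,\mu}(v) \in \mf a^-$ for the pairs that occur. All possible pairs lie in a finite set independent of $v$, and $\mf a^-$ is closed. So for $v$ close enough to $u$, these pairs also satisfy $\lambda_{w,\mu}(u) \in \mf a^-$.

Therefore, if $c$ is unitary, $\ms p_u(c)$ is a combination of tempered representations. Moreover $y_\ep = \ms p_{u^\ep}(c)$ satisfies the hypotheses of Lemma \ref{lem:scaling}, by \eqref{eq:traces} and \eqref{eq:support}. Thus
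\begin{equation} \label{eq:sigma0}
\ms p_1(c) = \tilde \sigma_0(\ms p_u(c)) \qquad \text{for unitary } c .
\end{equation}

Let $\pi$ be tempered. Then $\tilde \sigma_0(\pi)$ has unitary weights, and it equals $\ms p_1(c)$ for some $c$. By \eqref{eq:support}, $\ms p_1$ takes unitary simple objects to classes with only unitary weights, and other simple objects to classes without unitary weights. So we may assume that $c$ is a combination of unitary objects. From \eqref{eq:sigma0} and the injectivity of $\tilde \sigma_0$ we get $\pi = \ms p_u(c)$. Now \eqref{eq:zp} gives $\ms z(\pi) = \tilde \sigma_0(\pi)$.

Finally consider $\Ind(\pi \circ \phi_t)$ as in \eqref{eq:zeta}. For unitary $t$ it is tempered \cite[Lemma 3.1.1]{Sol}. Lemma \ref{lem:scaling} for the family $\Ind(\tilde \sigma_\ep(\pi) \circ \phi_t)$ then gives
\[
\ms z(\Ind(\pi \circ \phi_t)) = \Ind(\tilde \sigma_0(\pi) \circ \phi_t) .
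\]
By \eqref{eq:traces} the traces of both sides are regular in $t$. The unitary points are Zariski-dense in the identity component of $(T^P)^{\Gamma'}$, so the equality holds on all of it. Hence $\ms z$ induces $\zeta^\vee$. $\qquad \Box$

\section{Sharpness}
\label{sec:sharp}

The obstruction at inseparable parameters is the kernel of the trace map, which was determined by He \cite{He}. We only need that it is nonzero, and that can be seen directly.

\begin{thm} \label{thm:converse}
Suppose that $|W_0'| \in k^\times$. Then $\mc H(\mc R,v) \rtimes \Gamma$ is motivically equivalent to $k[W \rtimes \Gamma]$ if and only if $v$ is separable.
\end{thm}
\emph{Proof.}
One implication is Theorem \ref{thm:main} with $v' = 1$. For the other we may assume, by base change, that $k$ is an algebraically closed field. Write $A = \mc H(\mc R,v) \rtimes \Gamma$ and $B = k[W \rtimes \Gamma]$, and let $\ms x \in \Cor_k(A,B)$ be invertible.

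Suppose that some $H_f$ is not semisimple. The coefficient of the unit element defines a trace $\tau$ on $A$, which is nondegenerate on $H_f$. So there is an $h$ in the radical of $H_f$ with $\tau(h) \neq 0$. Then $h$ is nonzero in $A / [A,A]$. Being nilpotent, it has trace zero on every finite dimensional module.

By functoriality of Hochschild homology \cite{Kel}, $\ms x$ induces an isomorphism $A/[A,A] \to B/[B,B]$. It sends $h$ to the Hattori--Stallings trace $h'$ of right multiplication by $h$. For a finite dimensional right $B$-module $V$ we have $\mr{tr}(h',V) = \mr{tr}(h, V \lo_B \ms x) = 0$. So $h'$ is a nonzero combination of conjugacy classes of $W \rtimes \Gamma$ on which all characters vanish.

For $w \in W_0'$, the torsion of $X / (1-w)X$ is killed by the order of $w$, which is invertible in $k$. Hence any finitely many distinct conjugacy classes stay distinct in $(X/mX) \rtimes W_0'$, for a suitable $m$ that is invertible in $k$. The group algebra of this finite quotient is semisimple, so its characters separate combinations of conjugacy classes. This contradicts the properties of $h'$. $\qquad \Box$
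\\[2mm]

The passage to Grothendieck groups of bimodules is necessary as well. A derived equivalence identifies the centers, and preserves the number of simple modules with each central character. Let $R_0$ have type $A_2$, and take $k = \C$, $\Gamma = 1$ and $v > 1$. The principal series through the Steinberg representation has four inequivalent constituents. By Clifford theory $\C[W]$ has at most three simple modules with any given central character, because no subgroup of $S_3$ has more than three irreducible representations. So $\mc H(\mc R,v)$ and $\C[W]$ are motivically equivalent, but not derived equivalent.

\end{document}
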